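\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}

\title[The number and the multiplicities of height values]{Asymptotics for the number and the multiplicities of height values}
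\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the values of the Weil height on the algebraic numbers of degree $d$ that have $k$ conjugates in the open unit disk, where $0<k<d$. Dill found the logarithmic order of growth of the number of such values. We prove an asymptotic formula for this number if $d\geq3$. If $d=2$, we find its order of magnitude, which is governed by the multiplication table problem. For $d\geq 3$, we also obtain the limiting distribution of the multiplicity of a value and the growth of all its moments. For all $k$ and $d$, we determine every limit point of the growth exponent of the multiplicity, and we find the size of the second term in its maximal order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be the absolute multiplicative Weil height on $\bar\Q\subset\mathbb{C}$. Building on work of Chern and Vaaler \cite{CV}, Masser and Vaaler \cite{MV} showed that the number of algebraic numbers of degree $d$ and height at most $\cH$ is asymptotic to a positive multiple of $\cH^{d(d+1)}$. We ask how many different heights these numbers have and how many of them share the same height.

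The numbers that have one given height are the subject of the inverse problem for the Mahler measure, see Dixon and Dubickas \cite{DD} and Staines \cite{St}. The asymptotic questions were studied by Dill \cite{Dill}, whose notation we keep. Thus $A(k,d,\cH)$ is the set of algebraic numbers of degree $d$ and height exactly $\cH$ that have exactly $k$ conjugates in the open unit disk, and
\[B(k,d)=\{\cH\geq1;\ A(k,d,\cH)\neq\emptyset\},\qquad B(k,d,\cH)=B(k,d)\cap[1,\cH].\]
If $k\in\{0,d\}$, then $B(k,d)$ is known explicitly and $|A(k,d,\cH)|$ is given by a lattice point count \cite[Section 2]{Dill}. We therefore assume throughout that
\[0<k<d,\qquad\text{and we set}\qquad m=d-k,\quad g=\gcd(k,d).\]
In this range, the main theorem of \cite{Dill} says that $|B(k,d,\cH)|=\cH^{d(d+1)+o(1)}$ and that
\begin{equation}\label{eq:exponent}
\frac{\log|A(k,d,\cH)|}{\log\cH}\qquad(\cH\in B(k,d),\ \cH\to\infty)
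\end{equation}
has lower limit $0$ and upper limit $d(g-1)$. For $(k,d)=(2,4)$, Dill also showed that every number in between is a limit point. We know of no later improvement of these results. The following theorem collects ours.

\begin{thm}\label{thm:main}
Let $0<k<d$. Then the following hold:
\begin{enumerate}[label=(\roman*)]
\item If $d\geq3$, then $|B(k,d,\cH)|\sim c(k,d)\cH^{d(d+1)}$, where $c(k,d)>0$ is given by an explicit integral (Theorem \ref{thm:values}).
\item With $\delta=1-\frac{1+\log\log2}{\log2}=0.086\ldots$, we have
\[|B(1,2,\cH)|\asymp\frac{\cH^6}{(\log\cH)^\delta(\log\log\cH)^{3/2}}\qquad\text{(Theorem \ref{thm:two})}.\]
\item If $d\geq3$, then $|A(k,d,\cH')|$, for $\cH'\in B(k,d,\cH)$, has a limiting distribution as $\cH\to\infty$. Its support consists of all positive multiples of $2d$ if $2k\neq d$ and of $4d$ if $2k=d$ (Theorem \ref{thm:values}).
\item The set of limit points of \eqref{eq:exponent} is the whole interval $[0,d(g-1)]$ (Theorem \ref{thm:spectrum}).
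\item There are constants $C_1,C_2>0$ such that for all large $\cH$
\[\cH^{d(g-1)+\frac{C_1}{\log\log\cH}}\leq\max_{\cH'\leq\cH}|A(k,d,\cH')|\leq\cH^{d(g-1)+\frac{C_2}{\log\log\cH}}.\]
If $k\in\{1,d-1\}$, or if $g=1$ and $d$ is a prime power, then both constants can be taken arbitrarily close to $\frac dk\log\frac dm+\frac dm\log\frac dk$ (Theorem \ref{thm:max}).
\item Let $d\geq3$ and let $s\geq0$ be real. Then $\sum_{\cH'\in B(k,d,\cH)}|A(k,d,\cH')|^s$ is asymptotic to a positive multiple of $\cH^{d(d+1)}$ if $s(g-1)<d-1$, and equals $\cH^{d(2+s(g-1))+o(1)}$ otherwise (Theorem \ref{thm:moments}).
\end{enumerate}
\end{thm}

If the condition on the conjugates is dropped, we obtain the following corollary. The quotient in it was bounded by $\cH^\epsilon$ in \cite[Theorem 4.3]{Dill}.

\begin{cor}\label{cor:ratio}
The quotient
\[\frac{|\{\alpha;\ [\Q(\alpha):\Q]=d,\ H(\alpha)\leq\cH\}|}{|\{H(\alpha);\ [\Q(\alpha):\Q]=d,\ H(\alpha)\leq\cH\}|}\]
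tends to a finite limit as $\cH\to\infty$ if $d\geq3$. If $d=2$, it has order of magnitude $(\log\cH)^\delta(\log\log\cH)^{3/2}$.
\end{cor}

We do not obtain an asymptotic formula in (ii). Green and Sawhney \cite{GS} have announced one for the multiplication table itself, but our count involves an additional coprimality condition. We also leave open the best constants in the remaining cases of (v) and the size of the $o(1)$ in (vi).

Parts (i) and (iii) come from a description of all coincidences between heights for the Galois group $S_d$: apart from obvious symmetries, they are caused by substitutions $t\mapsto ct$ with $c\in\Q$. A positive proportion of all polynomials admit a non-trivial such substitution, so these coincidences affect the constant $c(k,d)$. Part (ii) is deduced from Ford's work \cite{Ford}. For (iv) to (vi), we start from Dill's factorization of a minimal polynomial over the normal closure of $\Q(\cH^d)$. The main additional point in (iv) is that the multiplicity drops by a controlled amount if $\cH^d$ has a conjugate close to $-\cH^d$. An extreme instance of this in degree $4$ is \cite[Example 7.3]{Dill}.

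It is convenient to work with $d$-th powers of heights. We write $X=\cH^d$ and $A(M)=A(k,d,M^{1/d})$, and we call $M$ a \emph{value} if $A(M)\neq\emptyset$. We always take $X$ to be large and set $\cL=\exp(\log X/\log\log X)$. A complex number is \emph{inner} if its absolute value is less than $1$ and \emph{outer} otherwise. If $\alpha\in A(M)$ has outer conjugates $\alpha_1,\dots,\alpha_m$ and its minimal polynomial in $\Z[t]$ has leading coefficient $a$, then $M=\pm a\alpha_1\cdots\alpha_m$. The product over any other set of $m$ conjugates is smaller in absolute value. Hence, as in \cite[Lemma 5.1]{Dill},
\begin{equation}\label{eq:stab}
\text{$M$ and $\{\alpha_1,\dots,\alpha_m\}$ have the same stabilizer in $\Gal(\bar\Q/\Q)$.}
\end{equation}
We write $\Nm$ for the absolute norm of an element or a fractional ideal of a number field, $\mu$ for the M\"obius function, and $\tau$ for the divisor function. Recall that $\tau(n)\leq\cL^{O(1)}$ for $n\leq X^{O(1)}$. Implied constants may depend on $d$ and on the parameters $\epsilon$ and $s$ where these occur.

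\section{Some preliminary lemmas}

We first count the elements of an ideal in a box.

\begin{lem}\label{lem:box}
Let $\mathfrak a$ be a non-zero fractional ideal of a number field $L$ of degree at most $d$. For the embeddings $\sigma:L\hookrightarrow\mathbb C$, let $\rho_\sigma=\rho_{\bar\sigma}>0$ and set $V=\Nm(\mathfrak a)^{-1}\prod_\sigma\rho_\sigma$. The number of $\gamma\in\mathfrak a$ with $|\sigma\gamma|\leq\rho_\sigma$ for all $\sigma$ is $\ll1+V$, uniformly in $L$, and it is $\gg_LV$.
\end{lem}

\begin{proof}
Cut the interval or disk belonging to one infinite place into $O(1+V)$ pieces, so small that the difference of two of our $\gamma$ in the same piece has norm less than $\Nm(\mathfrak a)$ in absolute value. Each piece then holds at most one $\gamma$. The lower bound is van der Corput's form of Minkowski's convex body theorem.
\end{proof}

Let $\alpha\in A(M)$, let $K$ be the normal closure of $\Q(M)$, and set $L=\Q(\alpha)\cap K$. Let $P$ be the monic minimal polynomial of $\alpha$ over $L$, of degree $l=d/[L:\Q]$. Set $\beta=P(0)$ and let $\fc$ be the fractional ideal of $L$ generated by the coefficients of $P$. We call $T=(L,\fc,\beta)$ the \emph{type} of $\alpha$, and we set
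\[h(T)=|\{\gamma\in\fc;\ |\sigma\gamma|\leq2^d\max\{1,|\sigma\beta|\}\text{ for all }\sigma:L\hookrightarrow\mathbb C\}|.\]
The next two lemmas are variants of arguments in \cite[Sections 5 and 7]{Dill}.

\begin{lem}\label{lem:type}
The degree $l$ divides $g$. For each $\sigma:L\hookrightarrow\mathbb C$, the zeroes of $\sigma P$ are all inner or all outer. Furthermore,
\begin{equation}\label{eq:M}
M=\Nm(\fc)^{-1}\prod_\sigma\max\{1,|\sigma\beta|\}=\pm\Nm(\fc)^{-1}\prod_{|\sigma\beta|\geq1}\sigma\beta.
\end{equation}
\end{lem}

\begin{proof}
As $K/\Q$ is Galois, every $\sigma P$ is irreducible over $K$. So the zero sets of the $\sigma P$ are the orbits of $\Gal(\bar\Q/K)$ on the conjugates of $\alpha$. By \eqref{eq:stab}, the set of outer conjugates is a union of such orbits. This proves the first two claims. By the Gauss lemma, $\Nm(\fc)^{-1}\prod_\sigma\sigma P$ is a minimal polynomial of $\alpha$ in $\Z[t]$, which gives \eqref{eq:M}.
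\end{proof}

\begin{lem}\label{lem:fewtypes}
For every value $M\leq X$, the elements of $A(M)$ have at most $\cL^{O(1)}$ different types $T$. Summing over these types, we have
\begin{equation}\label{eq:upper}
|A(M)|\leq d\sum_Th(T)^{l-1}\leq M^{g-1}\cL^{O(1)}.
\end{equation}
\end{lem}

\begin{proof}
Let $a>0$ and $b$ be the leading and the constant coefficient of a minimal polynomial of $\alpha$ in $\Z[t]$, and let $\Gamma$ be its Galois group. Transitivity gives
\[\prod_{\sigma\in\Gamma}\sigma M=\pm a^{|\Gamma|k/d}b^{|\Gamma|m/d}.\]
So $a$ and $b$ divide one of $O(1)$ non-zero integers that depend only on $M$ and have size $X^{O(1)}$. There are thus $\cL^{O(1)}$ choices for $(a,b)$, and there are $O(1)$ choices for $L\subset K$. The ideals $\fc^{-1}$ and $\beta\fc^{-1}$ are integral of norms $a$ and $|b|$, which leaves at most $\tau(a)^d\tau(|b|)^d$ choices for them. As $H(\beta)\leq X$, they determine $\beta$ up to a unit of height at most $X^2$. There are $O((\log X)^d)$ such units: their logarithmic embeddings are covered by that many unit cubes, and each cube contains $O(1)$ of them by Northcott's theorem applied to their quotients. This bounds the number of types.

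By Lemma \ref{lem:type}, $\sigma P$ has Mahler measure $\max\{1,|\sigma\beta|\}$. So each of the $l-1$ middle coefficients of $P$ is counted by $h(T)$. Finally, $h(T)\ll M$ by Lemma \ref{lem:box} and \eqref{eq:M}.
\end{proof}

\section{The case \texorpdfstring{$d\geq3$}{d at least 3}}\label{sec:values}

In this section, we count the values if $d\geq3$. The following notation makes sense for $d=2$ as well.

We identify a real Laurent polynomial $F=\sum_{j=-k}^mu_jt^j$ satisfying $u_{-k}u_m\neq0$ with its coefficient vector in $\R^{d+1}$. Its zeroes, its Mahler measure $M(F)$, its irreducibility, and its Galois group are those of $t^kF$. Let $r(F)$ and $R(F)$ be the $k$-th and the $(k+1)$-st smallest absolute value of a zero, counted with multiplicities, and set
\[\cF=\{F;\ r(F)<1\leq R(F)\},\qquad\Omega=\{F\in\cF;\ M(F)\leq1\}.\]
The set $\Omega$ is semialgebraic, and it is bounded since $|u_j|\leq2^dM(F)$. We call $F$ \emph{primitive} if its coefficients are coprime integers. Then $A(M)$ consists of the zeroes of the primitive irreducible $F\in\cF$ with $M(F)=M$. For $F\in\cF$ and $c\in\R^\times$, we have
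\begin{equation}\label{eq:scale}
F(ct)\in\cF\iff r(F)<|c|\leq R(F),\qquad\text{and then}\quad M(F(ct))=M(F).
\end{equation}
Indeed, the substitution multiplies $u_m$ by $c^m$ and divides each zero by $c$.

Let $\cV=\prod_p(\Z_p^{d+1}\setminus p\Z_p^{d+1})\subset\hat\Z^{d+1}$. For $F\in\cF$ and $\bv=(v_{-k},\dots,v_m)\in\cV$, we call $c\in\Q$ \emph{admissible} if
\[r(F)<c\leq R(F)\qquad\text{and}\qquad(c^jv_j)_j\in\cV.\]
Let $N(F,\bv)\geq1$ be the number of admissible $c$. Let $N_Z(F,\bv)$ be the number of those whose numerator and denominator are at most $Z$. If $F$ is primitive, we take its coefficient vector for $\bv$ and write $N(F)$ and $N_Z(F)$. Let $\lambda$ be the measure on $\Omega\times\cV$ induced by the Lebesgue measure and the Haar probability measure of $\hat\Z^{d+1}$. We set $e=2$ if $k=m$ and $e=1$ otherwise, and define
\[c_j=\frac{\lambda(\{N=j\})}{4ej}\quad(j\in\N),\qquad c(k,d)=\sum_{j\geq1}c_j=\frac1{4e}\int_{\Omega\times\cV}\frac{\mathrm d\lambda}{N}.\]

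\begin{thm}\label{thm:values}
Let $d\geq3$. Set $E=\exp(-\sqrt{\log\cH})$ if $k\in\{1,d-1\}$ and $E=\cH^{-d/2}\log\cH$ otherwise. Then
\[|B(k,d,\cH)|=(c(k,d)+O(E))\,\cH^{d(d+1)}.\]
For every $j\in\N$, we have $c_j>0$ and
\[|\{\cH'\leq\cH;\ |A(k,d,\cH')|=2dej\}|=(c_j+O(E))\,\cH^{d(d+1)}.\]
\end{thm}

We assume that $d\geq3$ for the rest of this section. Let $\cP(X)$ be the set of primitive $F\in X\Omega$ all of whose $d+1$ coefficients are non-zero. We call such an $F$, and also the value $M(F)$, \emph{generic} if the Galois group of $F$ is $S_d$.

\begin{lem}\label{lem:rigid}
Let $F$ be generic and $M=M(F)$. There are exactly $4eN(F)$ primitive irreducible $G\in\cF$ with $M(G)=M$, and all of them are generic. In particular, $|A(M)|=2deN(F)$.
\end{lem}

\begin{proof}
We first note that no map $x\mapsto c/x$ with $c\in\Q^\times$ permutes the zeroes of a polynomial of degree $d$ with Galois group $S_d$. Such a permutation would be central, hence trivial, and the zeroes would satisfy $x^2=c$. Taking $c=1$, we see that such a polynomial has no zero on the unit circle.

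Let $G$ be as in the lemma. As $S_d$ acts faithfully on $m$-element subsets, \eqref{eq:stab} shows that the normal closure $K$ of $\Q(M)$ is the splitting field of $F$. The splitting field of $G$ contains $K$ and has degree at most $d!$, so it equals $K$. We get two isomorphisms $\Gal(K/\Q)\to S_d$, which differ by an automorphism of $S_d$.

This automorphism is inner. Only $d=6$ needs an argument. The two actions on $m$-element subsets are isomorphic, since both are isomorphic to the action on the conjugates of $M$. An outer automorphism of $S_6$ sends a transposition, which fixes $\binom4m+\binom4{m-2}\geq4$ such subsets, to a product of three disjoint transpositions, which fixes at most $3$. So it cannot occur.

We can thus number the zeroes $\alpha_i$ of $F$ and $\alpha_i'$ of $G$ so that $\Gal(K/\Q)$ permutes their indices in the same way. Let $I$ and $I'$ be the sets of indices of the outer zeroes. They have the same stabilizer in $S_d$. So either $I'=I$, or $k=m$ and $I'$ is the complement of $I$. The second case reduces to the first on replacing $G$ by $G(1/t)$. In the first case, $M(F)=M(G)$ implies that $\prod_{i\in I}\alpha_i/\alpha_i'$ is rational. By conjugation, the product is the same for every $m$-element set of indices. Comparing two sets that differ in one element, we find that $c=\alpha_i/\alpha_i'$ is independent of $i$ and hence rational. So $G$ is a constant multiple of $F(ct)$, and the constant is $\pm1$ by \eqref{eq:scale}.

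The polynomials $G$ are therefore exactly the $\pm F(\pm ct)$ and, if $k=m$, the $\pm F(\pm c/t)$, where $c$ is admissible for $F$. The members of each family are distinct because $u_0u_1\neq0$. The two families are disjoint by the first paragraph.
\end{proof}

The next lemma shows that admissible numbers of large height are rare. This is where the case $d=2$ behaves differently.

\begin{lem}\label{lem:tail}
For $s\in\N$ and $Z\geq1$, we have
\[\sum_{F\in\cP(X)}N(F)^s\ll X^{d+1},\qquad|\{F\in\cP(X);\ N(F)\neq N_Z(F)\}|\ll\frac{X^{d+1}}Z,\]
and $\lambda(\{N\neq N_Z\})\ll1/Z$.
\end{lem}

\begin{proof}
We assume that $m\geq2$. Otherwise $k\geq2$, and we exchange the roles of $u_j$ and $u_{-j}$ and of numerators and denominators.

Fix positive fractions $p_i/q_i$ in lowest terms ($i=1,\dots,s$). Let $P$ and $Q$ be the least common multiples of the $p_i$ and of the $q_i$, and set $z=\max\{Q,p_1,\dots,p_s\}$. Suppose that all $p_i/q_i$ are admissible for $F\in\cP(X)$. Then $P\mid u_{-1}$, $Q\mid u_1$, and $Q^2\mid u_2$. By \eqref{eq:scale}, we have $|u_j|\max\{1,p_i/q_i\}^j\leq2^dX$ and hence $|u_j|/Q^j\leq2^dX/z^j$ for $j=1,2$. Since no coefficient vanishes, there are $O(X^{d+1}/(Pz^3))$ such $F$.

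We sum this over all tuples of fractions with $Y\leq z<2Y$. There are at most $\sum_{Q<2Y}\tau(Q)^s\ll Y^{3/2}$ choices for the $q_i$. The sum of $1/P$ over the $p_i$ is at most $\sum_{P<(2Y)^s}\tau(P)^s/P\ll Y^{1/2}$. The total is $O(X^{d+1}/Y)$. Summing over $Y=1,2,4,\dots$ gives the first bound. Taking $s=1$ and $Y=Z,2Z,4Z,\dots$ gives the second.

For the third bound, let $p/q$ be admissible for $(F,\bv)\in\Omega\times\cV$ and set $z=\max\{p,q\}$. The divisibility conditions confine $\bv$ to a set of measure $1/(pq^3)$, and the inequalities confine $F$ to a set of volume $O((q/z)^3)$. The product is again $O(1/(pz^3))$, and we sum as before.
\end{proof}

In particular, $N$ is finite almost everywhere.

\begin{lem}\label{lem:count}
For every function $\varphi:\N\to[0,1]$, we have
\[X^{-d-1}\sum_{F\in\cP(X)}\varphi(N(F))=\int\varphi(N)\,\mathrm d\lambda+O\left((\log X)^{O(1)}\exp\bigl(-\sqrt{\log X}\bigr)\right).\]
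If $k,m\geq2$, the error term is $O(X^{-1+\epsilon})$ for every $\epsilon\in(0,1)$.
\end{lem}

\begin{proof}
For $10\leq Z\leq\infty$, set $\Sigma_Z(X)=X^{-d-1}\sum_{F\in\cP(X)}\varphi(N_Z(F))$ and $I_Z=\int\varphi(N_Z)\,\mathrm d\lambda$. For finite $Z$, the function $N_Z$ on $\Omega\times\cV$ is determined by finitely many semialgebraic conditions on $F$ and finitely many congruence conditions on $\bv$. The equidistribution of primitive vectors then gives $\Sigma_Z(X)\to I_Z$ as $X\to\infty$. By Lemma \ref{lem:tail},
\begin{equation}\label{eq:trunc}
\Sigma_Z(X)-\Sigma_\infty(X)\ll1/Z,\qquad I_Z-I_\infty\ll1/Z,
\end{equation}
so the same holds for $Z=\infty$. It remains to estimate the speed of convergence.

For $\bn=(n_{-k},\dots,n_m)\in\N^{d+1}$, we write $|\bn|=\prod n_j$, $\tau(\bn)=\prod\tau(n_j)$, and $\mu(\bn)=\prod\mu(n_j)$. Divisibility and quotients of vectors are understood coordinatewise. For $F\in\Omega$, set $w(\bn,F)=\varphi(N_Z(F,\bn))$ if the $n_j$ are coprime and $w(\bn,F)=0$ otherwise. Define
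\[\omega(\bn,F)=\sum_{\bn'\mid\bn}\mu(\bn/\bn')w(\bn',F),\qquad\text{so that}\quad|\omega(\bn,F)|\leq\tau(\bn).\]
M\"obius inversion gives
\begin{equation}\label{eq:moebius}
X^{d+1}\Sigma_Z(X)=\sum_{\bn}\ \sum_{\substack{F\in X\Omega\\ u_j\in n_j\Z\setminus\{0\}\ \text{for all }j}}\omega(\bn,F/X).
\end{equation}

Call a prime $p$ \emph{relevant} for $\bn$ if it divides all $n_j$, or if $p\leq Z$ and $p^{|j|}\mid n_j$ either for all $j>0$ or for all $j<0$. Suppose that $p$ divides $|\bn|$ but is not relevant. For $\bn'\mid\bn$, the coordinates of $\bn'$ are then not all divisible by $p$, and every $c$ counted by $N_Z(F,\bn')$ is a $p$-adic unit. So $w(\bn',F)$ does not depend on the powers of $p$ in $\bn'$, and $\omega(\bn,F)=0$. We may therefore restrict \eqref{eq:moebius} to the set $\mathcal N$ of those $\bn$ for which all prime factors of $|\bn|$ are relevant.

For fixed $\bn$, the number $\omega(\bn,F)$ depends only on which of the fractions $p/q$ with $p\mid n_{-1}$ and $q\mid n_1$ lie in $(r(F),R(F)]$. So $\Omega$ is partitioned into $O(\tau(\bn)^2)$ sets $W$ on which it is constant, each obtained by restricting $r(F)$ and $R(F)$ to intervals. For any $\theta\in[0,1]$, the number of $F\in XW$ with $u_j\in n_j\Z\setminus\{0\}$ for all $j$ is
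\begin{equation}\label{eq:davenport}
\frac{X^{d+1}}{|\bn|}\left(\vol(W)+O\left(\Bigl(\frac{\max_jn_j}{X}\Bigr)^\theta\right)\right).
\end{equation}
If $\max_jn_j>X$, this holds because the count is $O(X^{d+1}/|\bn|)$. Otherwise we divide the $j$-th coordinate by $n_j$ and apply Davenport's lemma in the form \cite[Theorem 1.3]{BW}. It says that in a semialgebraic family of bounded sets, the number of integer points differs from the volume by $O(1+V')$, where $V'$ is the largest volume of a projection to a proper coordinate subspace. The points with a vanishing coordinate fit into the error term.

Inserting \eqref{eq:davenport} into \eqref{eq:moebius} gives a main term for $\Sigma_Z(X)$ that does not depend on $X$. If $\theta>0$ and the series below converge, this main term must be the limit $I_Z$, so
\begin{equation}\label{eq:euler}
\Sigma_Z(X)-I_Z\ll X^{-\theta}\sum_{j=-k}^m\sum_{\bn\in\mathcal N}\frac{\tau(\bn)^3n_j^\theta}{|\bn|}.
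\end{equation}
Each inner series is an Euler product.

If $k,m\geq2$, we take $Z=\infty$ and $\theta=1-\epsilon$. A relevant prime $p$ divides at least two coordinates of $\bn$. If $\ord_p|\bn|=\nu\geq2$, the $p$-part of $n_j^\theta/|\bn|$ is thus at most $p^{-\epsilon\nu-(1-\epsilon)}$. So the Euler factors are $1+O(p^{-1-\epsilon})$, and \eqref{eq:euler} is $O(X^{-1+\epsilon})$.

In general, we take $Z$ finite and $\theta=1/\log Z<1/2$. The Euler factors are $1+O(1/p)$ for $p\leq Z$ and $1+O(1/p^2)$ for $p>Z$. So \eqref{eq:euler} is at most $X^{-1/\log Z}(\log Z)^{O(1)}$. We choose $Z=\exp(\sqrt{\log X})$ and use \eqref{eq:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
By Cohen \cite[Theorem 2.1]{Cohen}, only $O(X^{d+1/2}\log X)$ integer polynomials of degree $d$ with coefficients $O(X)$ have a Galois group other than $S_d$. Only $O(X^d)$ have a vanishing coefficient. Hence
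\begin{equation}\label{eq:nongeneric}
\text{there are $O(X^{d+1/2}\log X)$ non-generic values $M\leq X$.}
\end{equation}
By Lemma \ref{lem:rigid}, the number of generic values up to $X$ is the sum of $1/(4eN(F))$ over the generic $F\in\cP(X)$. Those with $|A(M)|=2dej$ correspond to the terms with $N(F)=j$. Cohen's bound allows us to extend these sums to all of $\cP(X)$, and both formulas follow from Lemma \ref{lem:count}.

To see that $c_j>0$, let $Z\geq2^j$ and consider the pairs $(F,\bv)\in\Omega\times\cV$ such that
\begin{itemize}
\item $R(F)>2^j$,
\item $\ord_2(v_0v_1)=0$, $\ord_2(v_{-1})=j-1$, and $\ord_2(v_{-i})\geq i(j-1)$ for $2\leq i\leq k$, and
\item $\ord_p(v_{-1}v_1)=0$ for all odd primes $p\leq Z$.
\end{itemize}
The first condition holds for all $F$ close to the constant $1/2$. So these pairs form a set of measure $\gg_j(\log Z)^{-2}$. On this set, $N_Z$ counts exactly $1,2,\dots,2^{j-1}$. As $\lambda(\{N\neq N_Z\})\ll1/Z$, we get $\lambda(\{N=j\})>0$ by taking $Z$ large.
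\end{proof}

For $2\leq k\leq d-2$, the error term is limited only by Cohen's bound. The non-monic version of van der Waerden's conjecture, stated in the introduction of Bhargava's article \cite{Bh}, would improve it to $E=\cH^{-d+\epsilon}$.

\section{The case \texorpdfstring{$d=2$}{d=2}}

Set $\Psi(y)=(\log y)^\delta(\log\log y)^{3/2}$. We use two results of Ford, valid for large $y$. The number of distinct products of two positive integers up to $y$ is $\asymp y^2/\Psi(y)$ \cite[Corollary 3]{Ford}. The number of squarefree $n\leq y^2$ with a divisor in $(y,2y]$ has the same order of magnitude \cite[Theorem 3 and Corollary 2]{Ford}.

\begin{thm}\label{thm:two}
We have $|B(1,2,\cH)|\asymp\cH^6/\Psi(\cH)$.
\end{thm}

\begin{proof}
If $at^2-bt+c$ has exactly one inner zero, then its Mahler measure $M$ is the larger absolute value of a zero of $t^2-bt+ac$. If $M\leq X$, then $|a|,|c|\leq X$ and $|b|\leq2X$. So there are $O(X^3/\Psi(X))$ possibilities for $(b,ac)$ and hence for $M$.

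Conversely, set $y=X/4$. Take a squarefree $n=ac\leq y^2$ with $y<a\leq2y$, and an integer $b\in(3y,4y]$ such that $b^2-4n$ is not a square. The last condition excludes at most $\tau(4n)=o(y)$ integers $b$ for each $n$, so there are $\gg X^3/\Psi(X)$ pairs $(b,n)$. The polynomial $at^2-bt+c$ is irreducible, and it is primitive as $n$ is squarefree. It has exactly one inner zero as $b>a+c$. Its Mahler measure is at most $b\leq X$ and has minimal polynomial $t^2-bt+n$. Distinct pairs therefore give distinct values.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ratio}]
The numerator is asymptotic to a positive multiple of $X^{d+1}$ by \cite{MV}. If the conjugates of $\alpha$ are all inner or all outer, then $H(\alpha)^d\in\N$, so these $\alpha$ contribute at most $X$ to the denominator. For $d=2$, we conclude by Theorem \ref{thm:two}.

Let $d\geq3$. Inversion shows that $k$ and $d-k$ have the same generic values. These have degree $\binom dk$ by \eqref{eq:stab}, so different $k\leq d/2$ have no generic value in common. By Theorem \ref{thm:values} and \eqref{eq:nongeneric}, the denominator is asymptotic to $\sum_{1\leq k\leq d/2}c(k,d)X^{d+1}$.
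\end{proof}

\section{The set of limit points}\label{sec:spectrum}

Set $n=d/g$, $k'=k/g$, and $m'=m/g$. As in the proof of \cite[Theorem 7.5]{Dill}, we fix a totally real cyclic field $L_0$ of degree $n$, for instance inside $\Q(\cos(2\pi/p))$ for a prime $p\equiv1\bmod 2n$.

\begin{thm}\label{thm:spectrum}
The set of limit points of \eqref{eq:exponent} is $[0,d(g-1)]$. Each of them is attained along a sequence of $\cH$ with $\Q(\cH^d)=L_0$.
\end{thm}

So fixing the field $\Q(\cH^d)$ does not narrow the range of exponents. In the construction for $(k,d)=(2,4)$ in \cite[Theorem 6.2]{Dill}, this field varies for every exponent below $4$.

We fix a generator $\sigma$ of $\Gal(L_0/\Q)$ and a prime ideal $\fq\nmid2$ of $L_0$. These choices depend only on $k$ and $d$. We set $S=\{0,\dots,m'-1\}\subset\Z/n\Z$. Dirichlet's unit theorem has the following consequence:
\begin{equation}\label{eq:units}
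\parbox{0.8\textwidth}{for all positive reals $\rho_i$ ($i\in\Z/n\Z$) with product $1$, there is a totally positive unit $\xi\equiv1\bmod\fq^2$ of $L_0$ with $\sigma^i\xi\asymp\rho_i$ for all $i$.}
\end{equation}

The first lemma is a form of the classical Schur--Cohn criterion.

\begin{lem}\label{lem:schur}
Let $P=\sum_{i=0}^g\gamma_it^i\in\R[t]$ with $\gamma_0\gamma_g\neq0$.
\begin{enumerate}[label=(\roman*)]
\item If the zeroes of $P$ are all inner or all outer, then $|\gamma_i\pm\gamma_{g-i}|\leq2^g|\gamma_g\pm\gamma_0|$ for all $i$ and both signs.
\item Suppose that $|\gamma_i\pm\gamma_{g-i}|\leq|\gamma_g\pm\gamma_0|/g$ for $0<i<g$ and both signs. Then the zeroes of $P$ are all inner if $|\gamma_0|<|\gamma_g|$, and all outer if $|\gamma_0|>|\gamma_g|$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $P^*=t^gP(1/t)$. In (i), we may assume that all zeroes are inner, by continuity and the symmetry between $P$ and $P^*$. Then $P/P^*$ is a non-constant Blaschke product, so all zeroes of $P\pm P^*$ lie on the unit circle. Its coefficients are thus bounded by $2^g$ times the absolute value of its leading coefficient $\gamma_g\pm\gamma_0$.

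In (ii), we may assume by symmetry that $|\gamma_0|<|\gamma_g|$. The polynomial $Q=\gamma_gP-\gamma_0P^*$ has leading coefficient $\gamma_g^2-\gamma_0^2$ and no constant term. Its other coefficients are
\[\tfrac12(\gamma_g-\gamma_0)(\gamma_i+\gamma_{g-i})+\tfrac12(\gamma_g+\gamma_0)(\gamma_i-\gamma_{g-i}),\]
of absolute value at most $(\gamma_g^2-\gamma_0^2)/g$. So all zeroes of $Q$ are inner. On the unit circle we have $|P|=|P^*|$, hence $P\neq0$ and $|Q-\gamma_gP|<|\gamma_gP|$. We conclude by Rouch\'e's theorem.
\end{proof}

We call $\beta\in L_0$ \emph{suitable} if $\ord_\fq\beta=1$ and exactly $k'$ of the $\sigma^i\beta$ are inner. With $\fc_\beta=\cO_{L_0}+\beta\cO_{L_0}$, we set
\[M_\beta=\Nm(\fc_\beta)^{-1}\prod_i\max\{1,|\sigma^i\beta|\},\qquad V_\beta=\Nm(\fc_\beta)^{-1}\min_\pm|\Nm(1\pm\beta)|.\]
Note that $V_\beta\asymp M_\beta$ if no $|\sigma^i\beta|$ lies in $(1/2,2)$.

\begin{lem}\label{lem:construct}
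If $\beta$ is suitable, there are $\gg V_\beta^{g-1}$ numbers $\alpha\in A(M_\beta)$ whose monic minimal polynomial over $L_0$ has constant term $\beta$.
\end{lem}

\begin{proof}
Choose $x_j\in\fq\fc_\beta$ for $1\leq j\leq g/2$ and $y_j\in\fq\fc_\beta$ for $1\leq j<g/2$ such that
\[|\sigma^ix_j|\leq\frac{|\sigma^i(1+\beta)|}{2g},\qquad|\sigma^iy_j|\leq\frac{|\sigma^i(1-\beta)|}{2g}\qquad\text{for all }i.\]
By Lemma \ref{lem:box}, there are $\gg V_\beta^{g-1}$ choices. Set $\gamma_j=x_j+y_j$ and $\gamma_{g-j}=x_j-y_j$, where $y_{g/2}=0$ if $g$ is even. Let $P=t^g+\gamma_{g-1}t^{g-1}+\dots+\gamma_1t+\beta$.

The polynomial $P$ is irreducible over $L_0$ by Eisenstein's criterion at $\fq$. The order of the stabilizer of $\beta$ in $\Gal(L_0/\Q)$ divides both $k'$ and $n$, so it is $1$. The $\sigma^iP$ are therefore distinct and their product is irreducible over $\Q$. The coefficients of $P$ generate $\fc_\beta$, so $\Nm(\fc_\beta)^{-1}\prod_i\sigma^iP$ is primitive. By Lemma \ref{lem:schur}(ii), it has $gk'=k$ inner zeroes and Mahler measure $M_\beta$. Hence the zeroes of $P$ lie in $A(M_\beta)$, and different choices give different zeroes.
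\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
All limit points lie in $[0,d(g-1)]$ by \eqref{eq:upper}. As sets of limit points are closed, it suffices to fix $\theta\in(0,1)$ and find values $M\to\infty$ with $\Q(M)=L_0$ and $|A(M)|=M^{\theta(g-1)+o(1)}$.

\subsubsection*{Construction and lower bound}
Fix $u_0\in2\cO_{L_0}$ such that $\ord_\fq(u_0+1)=1$ and $\sigma^iu_0$ is positive for $i\in S$ and negative otherwise. Set $q=2\Nm(\fq)^2|\Nm(u_0)|$. Let $w\in\N$ be large and $\Delta=w^{n-n/\theta}$, so that $\Delta\to0$. By \eqref{eq:units}, there is a totally positive unit $\xi\equiv1\bmod\fq^2$ with $\xi\asymp\Delta$, $\sigma^{m'}\xi\asymp1/\Delta$, and all other conjugates $\asymp1$. Set
\[u=(1+qw)u_0,\qquad v=(1+q+qw)\xi,\qquad\beta=\frac{u+v}{u-v},\qquad M=M_\beta.\]
We have $u\pm v\equiv u_0\pm1\bmod\fq^2$, so $\ord_\fq\beta=1$. Moreover, $\sigma^i\beta$ is outer if and only if $\sigma^i(uv)>0$, that is, if and only if $i\in S$. Thus $\beta$ is suitable.

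The integers $u$ and $v$ are coprime and $2\mid u$, so $u+v$ and $u-v$ are coprime. Hence $\fc_\beta$ is generated by $(u-v)^{-1}$, and
\[M=\prod_i(|\sigma^iu|+|\sigma^iv|)\asymp\frac{w^n}\Delta=w^{n/\theta},\qquad V_\beta=\min\{|\Nm(2u)|,|\Nm(2v)|\}\asymp w^n\asymp M^\theta.\]
Lemma \ref{lem:construct} gives $|A(M)|\gg M^{\theta(g-1)}$.

We also have $\beta=1+O(\Delta)$ and $\sigma^{m'}\beta=-1+O(\Delta)$. Since $M$ is a rational multiple of $\prod_{i\in S}\sigma^i\beta$, it lies in $L_0$ and
\begin{equation}\label{eq:minusone}
\frac{\sigma M}M=\frac{\sigma^{m'}\beta}\beta=-1+O(\Delta).
\end{equation}

\subsubsection*{Upper bound}
Let $\alpha\in A(M)$ be arbitrary, of type $(L,\fc,\beta')$. As $L_0$ is abelian, we have $L\subset\Q(M)\subset L_0$. By Lemma \ref{lem:type}, $[L:\Q]\geq d/g=n$. So $L=\Q(M)=L_0$ and $l=g$.

Let $S'$ be the set of $i$ such that $\sigma^i\beta'$ is outer. By \eqref{eq:M},
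\[\frac{\sigma M}M=\prod_{i\in(S'+1)\setminus S'}\sigma^i\beta'\prod_{i\in S'\setminus(S'+1)}(\sigma^i\beta')^{-1}.\]
The right-hand side has an even number of factors, all real and of absolute value at most $1$. By \eqref{eq:minusone}, each has absolute value $1+O(\Delta)$ and an odd number of them are negative. So both signs occur: one conjugate of $\beta'$ is $1+O(\Delta)$ and another is $-1+O(\Delta)$. Together with \eqref{eq:M}, this yields
\[\Nm(\fc)^{-1}|\Nm(1\pm\beta')|\ll\Delta M\ll M^\theta\qquad\text{for both signs.}\]

Let $\gamma_j\in\fc$ be the coefficients of the monic minimal polynomial of $\alpha$ over $L_0$. Given the type, Lemmas \ref{lem:schur}(i) and \ref{lem:box} leave $O(M^\theta)$ possibilities for each of the $g-1$ numbers $\gamma_j+\gamma_{g-j}$ ($1\leq j\leq g/2$) and $\gamma_j-\gamma_{g-j}$ ($1\leq j<g/2$). These determine the polynomial. There are $M^{o(1)}$ types by Lemma \ref{lem:fewtypes}, so $|A(M)|\leq M^{\theta(g-1)+o(1)}$.
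\end{proof}

\section{The maximal order}

We keep the notation of Section \ref{sec:spectrum} and show that the factor $\cL^{O(1)}$ in \eqref{eq:upper} is necessary.

\begin{thm}\label{thm:max}
There are constants $C,C'>0$ such that for all large $X$
\[X^{g-1}\cL^{C}\leq\max_{M\leq X}|A(M)|\leq X^{g-1}\cL^{C'}.\]
If $k\in\{1,d-1\}$, or if $g=1$ and $d$ is a prime power, then
\[\max_{M\leq X}|A(M)|=\cL^{\Lambda+o(1)},\qquad\text{where}\quad\Lambda=\frac1k\log\frac dm+\frac1m\log\frac dk.\]
\end{thm}

\begin{proof}
In the first assertion, the upper bound is \eqref{eq:upper}. For the lower bound, let $\eta>0$ be a small constant and $\nu=\lfloor\eta\log\cL\rfloor$. Let $\Pi$ be the product of the first $\nu$ primes that split completely in $L_0$ and do not lie below $\fq$. The prime number theorem for arithmetic progressions gives $\Pi\leq X^{O(\eta)}$.

Choose $\beta_0\in\cO_{L_0}$ with $\ord_\fq\beta_0=1$ such that, above each $p\mid\Pi$, it has order $1$ at $k'$ prime ideals and order $0$ at the other $m'$. After reducing it modulo $(\Nm(\fq)\Pi)^2$, all its conjugates are $O(\Pi^2)$ and therefore $\gg\Pi^{-2n}$ in absolute value. Set $Y=\eta X/\prod_{i\in S}|\sigma^i\beta_0|$. By \eqref{eq:units}, there is a unit $\xi$ with $\sigma^i\xi\asymp Y^{1/m'}$ for $i\in S$ and $\sigma^i\xi\asymp Y^{-1/k'}$ otherwise. If $\eta$ is small enough and $X$ is large, then $\beta=\beta_0\xi$ satisfies
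\[|\sigma^i\beta|>2\Pi\quad(i\in S),\qquad|\sigma^i\beta|<\tfrac12\quad(i\notin S),\qquad X\ll M_\beta\leq X.\]
For each positive divisor $D$ of $\Pi$, the number $\beta/D$ is suitable and $\Nm(\fc_{\beta/D})=D^{-m'}$. Hence $M_{\beta/D}=M_\beta$ and $V_{\beta/D}\gg X$. Applying Lemma \ref{lem:construct} to all these numbers gives $|A(M_\beta)|\gg2^\nu X^{g-1}$, as required.

We turn to the second assertion.

\subsubsection*{Lower bound}
Let $W$ be the product of the first $d\nu$ odd primes, let $y$ be the largest of them, and let $u$ be a power of $2$ in $(3y^{km\nu},6y^{km\nu}]$. For each divisor $D$ of $W$ with $k\nu$ prime factors, set
\[F_D=D^mt^m+u+2(W/D)^kt^{-k}.\]
This is primitive, irreducible by Eisenstein's criterion at $2$, and in $\cF$ by Rouch\'e's theorem. As $F_D(t)=F_{D'}(Dt/D')$, all $F_D$ have the same Mahler measure $M\leq2u$ by \eqref{eq:scale}. Hence
\[|A(M)|\geq\binom{d\nu}{k\nu}=\exp((km\Lambda+o(1))\nu).\]
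We take $\nu$ maximal with $12y^{km\nu}\leq X$. Then $M\leq X$ and $km\nu\sim\log\cL$.

\subsubsection*{Upper bound}
Fix a value $M\leq X$, and let $K$ be the normal closure of $\Q(M)$. Since $g=1$, every $\alpha\in A(M)$ lies in $K$. So there are $O(1)$ choices for $L=\Q(\alpha)$ and for the set $I$ of embeddings of $L$ at which $\alpha$ is outer. We fix both.

We claim that the indicator vectors of the Galois translates of $I$ span $\Q^d$. For prime $d$, this is used in the proof of \cite[Theorem 4.1(iii)]{Dill}. The claim is clear if $|I|\in\{1,d-1\}$. If $d$ is a power of a prime $p$, then a Sylow $p$-subgroup $\Gamma$ of $\Gal(K/\Q)$ acts transitively on the embeddings. The ring $\mathbb F_p[\Gamma]$ is local, so the vectors of coordinate sum zero form the only maximal submodule of $\mathbb F_p^d$. As $p\nmid m$, the indicator vector of $I$ generates $\mathbb F_p^d$, and the claim follows.

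Let $\rho$ be the quotient of two of our $\alpha$. The product $\prod_{\iota\in I}\iota\rho$ is rational, so it does not change if $I$ is translated. By the claim, a bounded positive multiple of the difference of any two standard basis vectors is an integral combination of the indicator vectors. The coefficients in this combination add up to zero. It follows that all $\iota\rho/\rho$ are roots of unity of bounded order. They determine $\rho$ up to a rational factor. Thus $A(M)$ meets only $O(1)$ cosets of $\Q^\times$.

Fix $\alpha\in A(M)$, a zero of a primitive irreducible $F\in\cF$. If $c\in\Q^\times$ and $\alpha/c\in A(M)$, then \eqref{eq:scale} shows that $F(ct)$ is primitive with Mahler measure $M$. So $u_mc^m$ and $u_{-k}c^{-k}$ are integers of absolute value at most $X$. Let $P$ and $Q$ be the largest integers with $P^k\mid u_{-k}$ and $Q^m\mid u_m$, and set $W=PQ\leq X^2$. Then $|c|=D/Q$, where
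\[D\mid W,\qquad D\leq X^{1/m},\qquad W/D\leq X^{1/k}.\]
Set $y=(\log X)^{1-\epsilon}$ and $x=\log X/\log y$. The part of $D$ composed of primes up to $y$ has at most $(1+\log_2W)^y=\cL^{o(1)}$ possibilities. Suppose that $W$ has $\nu$ prime factors above $y$, counted with multiplicities, of which $D$ contains $i$. Then $i\leq x/m$ and $\nu-i\leq x/k$. Since $\sum_i\binom\nu i(k/d)^i(m/d)^{\nu-i}=1$, the sum of $\binom\nu i$ over these $i$ is at most
\[(d/k)^{x/m}(d/m)^{x/k}=\cL^{\Lambda/(1-\epsilon)}.\]
As $\epsilon\in(0,1)$ was arbitrary, the theorem follows.
\end{proof}

\section{Moments of the multiplicity}

The frequent values of Section \ref{sec:spectrum} are too few to affect the limiting distribution. We now find the exact point from which they affect the moments.

\begin{thm}\label{thm:moments}
Let $d\geq3$, let $s\geq0$ be real, and let $\mathcal M_s(X)$ be the sum of $|A(M)|^s$ over all values $M\leq X$. Then the following hold:
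\begin{enumerate}[label=(\roman*)]
\item If $s(g-1)<d-1$, then $\mathcal M_s(X)\sim X^{d+1}\sum_{j\geq1}c_j(2dej)^s$, and the series converges.
\item If $s(g-1)\geq d-1$, then $X^{2+s(g-1)}\ll\mathcal M_s(X)\ll X^{2+s(g-1)+\epsilon}$ for every $\epsilon>0$.
\end{enumerate}
\end{thm}

We need the following known bound, where $d\geq3$, $1\leq\nu<d$, and $Y>0$:
\begin{equation}\label{eq:gao}
|\{z\in\mathbb P^d(\bar\Q);\ [\Q(z):\Q]=\nu,\ H(z)\leq Y\}|\ll Y^{\nu(d+1)}.
\end{equation}
It is elementary for $\nu=1$. It follows from the asymptotic formulas of Schmidt \cite{Sch} for $\nu=2$ and of Gao \cite{Gao} for $\nu\geq3$. We first treat the critical exponent.

\begin{lem}\label{lem:critical}
Let $g\geq2$ and $s_0=(d-1)/(g-1)$. Then $\mathcal M_{s_0}(X)\leq X^{d+1}\cL^{O(1)}$.
\end{lem}

\begin{proof}
There are $O(X^{d+1})$ values up to $X$, and a type determines its value by \eqref{eq:M}. Since $s_0(l-1)\leq d-1$, Lemma \ref{lem:fewtypes} gives
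\[\mathcal M_{s_0}(X)\leq\cL^{O(1)}\Bigl(X^{d+1}+\sum_Th(T)^{d-1}\Bigr),\]
where $T=(L,\fc,\beta)$ runs over the types with $l\geq2$ that belong to some value $M\leq X$. We may fix $\nu=[L:\Q]\leq d/2$.

The last sum counts the tuples $(T,\gamma_1,\dots,\gamma_{d-1})$ in which each $\gamma_i$ is counted by $h(T)$. To such a tuple we attach the point
\[z=(1:\beta:\gamma_1:\dots:\gamma_{d-1})\in\mathbb P^d(L).\]
Its coordinates generate $\fc\mathfrak f$ for an integral ideal $\mathfrak f$, of norm $f$ say. By \eqref{eq:M} and the bounds on the $\gamma_i$, we have $H(z)^\nu\ll X/f$. For given $f$, there are thus $O((X/f)^{d+1})$ possibilities for $z$ by \eqref{eq:gao}.

The point $z$ determines $\beta$ and the $\gamma_i$. By \eqref{eq:M}, the normal closure of $\Q(\beta)$ contains $M$ and therefore $L$. So $z$ leaves $O(1)$ choices for $L$. There are then at most $\tau(f)^d$ choices for $\mathfrak f$, which determines $\fc$. In total,
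\[\sum_Th(T)^{d-1}\ll\sum_{f\geq1}\tau(f)^d(X/f)^{d+1}\ll X^{d+1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
(i) The non-generic values contribute $o(X^{d+1})$. If $g=1$, this follows from \eqref{eq:nongeneric} and \eqref{eq:upper}. If $g\geq2$, it follows from \eqref{eq:nongeneric}, Lemma \ref{lem:critical}, and H\"older's inequality, since $s<s_0$.

Fix $J\in\N$. By Theorem \ref{thm:values} and \eqref{eq:nongeneric}, the generic values with $|A(M)|\leq2deJ$ contribute $X^{d+1}(\sum_{j\leq J}c_j(2dej)^s+o(1))$. By Lemmas \ref{lem:rigid} and \ref{lem:tail}, the other generic values contribute
\[\ll\sum_{\substack{F\in\cP(X)\\N(F)>J}}N(F)^{s-1}\leq\frac1J\sum_{F\in\cP(X)}N(F)^s\ll\frac{X^{d+1}}J.\]
The case $J=1$ gives $\mathcal M_s(X)\ll X^{d+1}$, so the partial sums of the series are bounded. Letting $J\to\infty$ proves (i).

(ii) Now $g\geq2$ and $s\geq s_0>1$. By \eqref{eq:upper} and Lemma \ref{lem:critical},
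\[\mathcal M_s(X)\leq X^{(g-1)(s-s_0)+d+1}\cL^{O(1)}=X^{2+s(g-1)}\cL^{O(1)}.\]

For the lower bound, we use the notation of Section \ref{sec:spectrum} and set $Y=X^{1/n}/10$. Consider the coprime pairs $x,y\in\cO_{L_0}$ with $\ord_\fq x=1$ and
\[\sigma^iy\in[3Y,4Y]\ \text{ for all }i,\qquad\sigma^ix\in[9Y,10Y]\ \text{ for }i\in S,\qquad\sigma^ix\in[Y/2,Y]\ \text{ for }i\notin S.\]
There are $\gg Y^{2n}\gg X^2$ of them. Indeed, the conditions at the prime ideals of norm at most $Z$ have a density that is bounded below independently of $Z$. By Lemma \ref{lem:box}, a prime ideal $\mathfrak p$ divides both $x$ and $y$ for $O(Y^{2n}/\Nm(\mathfrak p)^2)$ pairs in these boxes, since $\Nm(\mathfrak p)\ll Y^n$ if there is any such pair. So the remaining prime ideals remove only $O(Y^{2n}/Z)$ pairs, and we take $Z$ to be a large constant.

Each quotient $\beta=x/y$ arises $O(1)$ times, because two pairs with the same quotient differ by a unit with bounded conjugates. It is suitable and satisfies $M_\beta\leq X$ and $V_\beta\gg X$. Lemma \ref{lem:construct} therefore provides $\gg X^2$ pairwise disjoint sets of cardinality $\gg X^{g-1}$, each contained in some $A(M)$ with $M\leq X$. As $s\geq1$, it follows that $\mathcal M_s(X)\gg X^{2+s(g-1)}$.
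\end{proof}

\end{document}
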